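\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{con}[thm]{Construction}
\newtheorem{asn}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
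\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sD}{\underline{\D}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\mMor}{\mathrm{Mor}^{\mathrm{m}}}
\newcommand{\sMor}{\underline{\mathrm{Mor}}^{\mathrm{m}}}
\newcommand{\APC}{\mathrm{APC}}
\newcommand{\sAPC}{\underline{\mathrm{APC}}}
\newcommand{\pos}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tri}{tri}
\DeclareMathOperator{\Prj}{Proj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\fmod}{mod}

\title[Buchweitz's theorem over an arbitrary exact category]{Buchweitz's theorem for $N$-complexes over an arbitrary exact category}
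\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 16E65, 18G35, 18G65}
\keywords{$N$-complex, exact category, singularity category, monomorphism category, Frobenius category.}

\begin{document}

\begin{abstract}
Frank and Schulze proved Buchweitz's theorem for $N$-complexes over an idempotent complete exact category in which every object has a syzygy in a Frobenius subcategory. We remove idempotent completeness and show that the syzygy condition is necessary as well as sufficient. Without any hypothesis, the $N$-singularity category of an exact category is still a stable category of chains of monics, over a Frobenius category that does not depend on $N$. Along the way, we identify the $N$-derived category of any exact category with the ordinary derived category of its monomorphism category.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

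High syzygies of finite modules over a Gorenstein ring $S$ are maximal Cohen-Macaulay. Buchweitz \cite{Buc21} turned this fact into two triangle equivalences. They identify the homotopy category of complete resolutions with the stable category of maximal Cohen-Macaulay modules, and the latter with the \emph{singularity category} $\sD^b(S)$, the bounded derived category modulo perfect complexes.

\smallskip

Brightbill and Miemietz \cite{BM24} found the analogue for \emph{$N$-complexes}, whose differential satisfies $d^N=0$, over a Gorenstein Abelian category. Single modules are then replaced by chains of $N-2$ admissible monics, which form a category $\mMor_{N-2}$. Frank and Schulze \cite[Thm.~A]{FS24} carried the result over to exact categories. They consider an idempotent complete exact category $\E$ and a fully exact, replete Frobenius subcategory $\F$ with $\Prj(\F)=\Prj(\E)$. They obtain both equivalences provided that every object of $\E$ has a projective resolution with a syzygy in $\F$.

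\smallskip

This article determines exactly when these equivalences hold, and shows what remains true when they fail. We admit any exact category $\E$, with or without enough projectives, and any subcategory $\cP$. We write $\sD^b_N(\E,\cP)$ for the bounded $N$-derived category of $\E$ modulo bounded $N$-complexes over $\cP$. The choice $\cP=\Prj(\E)$ gives the $N$-singularity category $\sD^b_N(\E)$. Coherent sheaves and vector bundles on a scheme form another example. Denote by $\APC_N(\F)$ the category of acyclic $N$-complexes of projectives over $\F$. The sharp form of Buchweitz's theorem is

\begin{thmA}\label{A}
Let $\E$ be an exact category, $\cP$ a subcategory, and $\F$ a Frobenius category which is an exact subcategory of $\E$ with $\Prj(\F)\subseteq\cP$. For each $N\geq2$, the $N$-syzygy, the hard truncation and the embedding form a commutative diagram of triangle functors
\[
\begin{tikzcd}[column sep=small]
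\sAPC_N(\F)\ar[rr,"\underline\Omega^1","\simeq"']\ar[rd,"\underline\tau^{\leq0}"'] && \sMor_{N-2}(\F)\ar[ld,"\underline\iota^0"]\\
&\sD^b_N(\E,\cP).
\end{tikzcd}
\]
\begin{enumerate}
\item If $\underline\iota^0$ is fully faithful, resp.~an equivalence, for one $N$, then it is so for all $N$.
\item If $\cP=\Prj(\F)$ and $\Ext^k_\E(\cP,\cP)=0$ for all $k>0$, then $\underline\iota^0$ is fully faithful. The Verdier quotient by its image has a semiorthogonal decomposition into $N-1$ copies of $\sD^b_2(\E,\F)$.
\item If $\cP=\Prj(\F)\subseteq\Prj(\E)$, then all three functors are equivalences if and only if every object of $\E$ has a syzygy in $\F$.
\end{enumerate}
\end{thmA}

In (c), syzygies are formed in the idempotent completion of $\E$, see Definition~\ref{dfn:syz} and Example~\ref{exa:completion}. For idempotent complete $\E$ and $\cP=\Prj(\E)$, the ``if'' part of (c) is the theorem of Frank and Schulze. By the ``only if'' part, their syzygy hypothesis cannot be weakened as long as $\F$ is a subcategory with the same projectives as $\E$. Once we look outside of $\E$, no hypothesis is needed:

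\begin{thmA}\label{B}
For every exact category $\E$ and every subcategory $\cP$, there is one Frobenius category $\G$ which admits triangle equivalences
\[
\sAPC_N(\G)\simeq\sMor_{N-2}(\G)\simeq\sD^b_N(\E,\cP)\qquad\text{for all }N\geq2.
\]
\end{thmA}

In general, no exact functor between $\E$ and a Frobenius category, in either direction, induces such an equivalence, see Example~\ref{exa:nofunctor}.

\smallskip

Parts of Theorem~\ref{A} have predecessors beyond \cite{BM24,FS24}. For $N=2$, part (c) is known for rings \cite{Bel00,BJO15}, see \cite[Thm.~4.11]{CW23}, and a version for cotorsion pairs is due to Christensen et al.~\cite{Chr+23}. The embedding in (b) goes back to Chen \cite{Che11} for $N=2$ and Abelian $\E$. For general $N$, Bahiraei, Hafezi and Nematbakhsh \cite{BHN16} embed totally acyclic $N$-complexes over a ring into its $N$-singularity category. Liang \cite{Lia26} recently treated the horizontal equivalence for Gorenstein projective modules over any ring. He also shows that the coincidence of acyclicity and total acyclicity over a ring does not depend on $N$. The horizontal equivalence for an arbitrary Frobenius category is taken from \cite{FS24}.

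\smallskip

Our proofs reduce to the case $N=2$. The contractions of an $N$-complex to ordinary complexes, together with their adjoints, form a structure that we call a \emph{frame}. It passes to Verdier quotients and detects equivalences. The idea of comparing semiorthogonal decompositions comes from Iyama, Kato and Miyachi \cite{IKM16}. Related adjunctions appear in \cite{FS25} for monomorphism categories, and in work of Holm and J{\o}rgensen used in \cite{Lia26}. Our bookkeeping by periodic maps is modeled on the paracyclic $S$-construction, see \cite{DKSS21}. Frames also yield the following two results.

\begin{thmA}\label{C}
For every exact category $\E$ and $\#\in\{\infty,+,-,b\}$, there are triangle equivalences
\[
\D^\#_N(\E)\simeq\D^\#(\mMor_{N-2}(\E))\simeq\D^\#(\Mor_{N-2}(\E)).
\]
The first one sends $\iota^0X$ to $X$ and induces a triangle equivalence $\sD^b_N(\E)\simeq\sD^b(\mMor_{N-2}(\E))$.
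\end{thmA}

Iyama, Kato and Miyachi proved such equivalences for split exact structures \cite{IKM16}, and for cocomplete Abelian categories with a set of compact projective generators \cite[\S4]{IKM17}. The next theorem answers a question which is raised and then bypassed in \cite[\S3.3]{FS24}.

\begin{thmA}\label{D}
Let $\E$ be an exact category. The functor $\underline\iota^0\colon\sMor_{N-2}(\E)\to\sD^b_N(\E)$ is fully faithful if and only if $\Prj(\E)\subseteq\Inj(\E)$. It is an equivalence if and only if $\E$ is Frobenius.
\end{thmA}

Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in Subsections \ref{ss:buchweitz}, \ref{ss:model}, \ref{ss:derived} and \ref{ss:embedding}, respectively.

\section{Preliminaries}

Functors are additive, subcategories are full and additive, and triangulated subcategories are closed under isomorphisms. Images of functors are essential images, and diagrams of functors commute up to natural isomorphism. We work in a universe in which the given exact category $\E$ is small. We fix $N\geq2$, set
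\[
n:=N-1,
\]
and omit the index $N$ from categories of $N$-complexes if $N=2$. The symbol $\#\in\{\infty,+,-,b\}$ stands for unbounded, bounded below, bounded above, or bounded.

\subsection{Verdier quotients}

We write $\Sigma$ for the suspension and $\tri(\X)$ for the triangulated hull of a class of objects $\X$.

\begin{rmk}[{\cite[\S2.1]{Nee01}}]\label{rmk:verdier}
Let $\U$ be a triangulated subcategory of $\T$. A morphism of $\T$ vanishes in $\T/\U$ if and only if it factors through an object of $\U$. An object vanishes if and only if it is a direct summand of an object of $\U$. If $\T'$ is a triangulated subcategory between $\U$ and $\T$, then $\T'/\U\to\T/\U$ is fully faithful. Natural transformations, and hence adjunctions, between triangle functors descend to Verdier quotients whenever the functors do.
\end{rmk}

\begin{thm}[{\cite[Thm.~2.1]{Nee92}, \cite[\S5.6]{Kra10}}]\label{thm:neeman}
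Let $\cL$ be a compactly generated triangulated category and $\U$ a triangulated subcategory of the category $\cL^c$ of compact objects. Let $\cL_0$ be the smallest triangulated subcategory of $\cL$ which contains $\U$ and is closed under coproducts. Set $\cL_0^\perp:=\{X\in\cL\mid\Hom(\cL_0,X)=0\}$. Then $\cL^c/\U\to\cL/\cL_0$ is fully faithful, and $\cL_0^\perp\to\cL/\cL_0$ is an equivalence. \qed
\end{thm}

\subsection{Exact categories}

We follow \cite{Buh10}. A subcategory of an exact category $\E$ is \textbf{exact} if it carries an exact structure for which the inclusion is exact. The \textbf{stable category} $\underline\E$ is the quotient of $\E$ by the morphisms factoring through projectives. For a Frobenius category, it is triangulated, and short exact sequences induce distinguished triangles. Exact functors between Frobenius categories which preserve projectives induce triangle functors, see \cite[Ch.~I.2]{Hap88} and \cite[Prop.~7.3]{IKM16}.

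The idempotent completion $\E^\natural$ is an exact category. Its short exact sequences are the direct summands of those of $\E$, so $\Prj(\E)\subseteq\Prj(\E^\natural)$. A complex is \textbf{acyclic} if it is spliced together from short exact sequences. The derived category $\D^\#(\E)$ is the quotient of $\K^\#(\E)$ by the triangulated hull of its acyclic complexes. We set $\Ext^k_\E(X,Y):=\Hom_{\D^b(\E)}(X,\Sigma^kY)$.

\begin{prp}\label{prp:facts}
Let $\E$ be an exact category.
\begin{enumerate}
\item\label{f:ses} Termwise short exact sequences of complexes induce distinguished triangles in $\D^\#(\E)$.
\item\label{f:ext} The functors $\E\to\D^b(\E)\to\D^-(\E)$ are fully faithful. For $X,Y\in\E$, the groups $\Ext^k_\E(X,Y)$ vanish for $k<0$, and each element of $\Ext^1_\E(X,Y)$ comes from a short exact sequence.
\item\label{f:proj} Morphisms $X\to Y$ in $\K^\#(\E)$ and $\D^\#(\E)$ agree if $X$ is a bounded above complex of projectives, or if $Y$ is a bounded below complex of injectives.
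\item\label{f:idem} The functor $\D^b(\E)\to\D^b(\E^\natural)$ is fully faithful, and its target is idempotent complete. A complex which vanishes in $\D^\#(\E^\natural)$ is acyclic over $\E^\natural$.
\item\label{f:frob} If $\E$ is Frobenius, then $\underline\E\to\D^b(\E)/\tri(\Prj(\E))$ is a triangle equivalence.
\end{enumerate}
\end{prp}

\begin{proof}
For (a) to (c), see \cite[\S\S11--12]{Kel96} and \cite[App.~A]{Pos11}. For (d), see \cite[\S2]{BS01} and \cite[\S10]{Buh10}. For (e), see \cite[Ex.~2.3]{KV87} and also \cite{Ric89}.
\end{proof}

\subsection{Categories of monics}

\begin{ntn}\label{ntn:mor}
Let $\Mor(\E)=\Mor_{N-2}(\E)$ be the category of chains $X=(X_1\to\dots\to X_n)$ in $\E$, with the termwise exact structure. Its subcategory $\mMor(\E)=\mMor_{N-2}(\E)$ consists of the chains of admissible monics. For $1\leq i\leq n$ and $A\in\E$, set
\[
e_iX:=X_i,\qquad u_iA:=(0\to\dots\to0\to A=\dots=A),
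\]
with the first $A$ in place $i$. Then $u_i$ is left adjoint to $e_i$, and the arrows of a chain define natural transformations $\alpha_i\colon e_i\to e_{i+1}$. For a subcategory $\cP$ of $\E$, let $\cP^{\mathrm{sm}}$ consist of the chains isomorphic to $\bigoplus_iu_iP_i$ with $P_i\in\cP$.
\end{ntn}

\begin{thm}[{\cite[Props.~3.5, 3.9, Thm.~3.12]{BM24}}]\label{thm:mor}
The category $\mMor(\E)$ is exact with the termwise exact structure. Its projectives are $\Prj(\E)^{\mathrm{sm}}$, and its injectives are $\Inj(\E)^{\mathrm{sm}}=\mMor(\Inj(\E))$. If $\E$ is Frobenius, then so is $\mMor(\E)$. \qed
\end{thm}

We denote the stable category of $\mMor(\E)$ by $\sMor(\E)$.

\subsection{Categories of $N$-complexes}

The $N$-complexes over an additive category $\A$ form a Frobenius category $\C^\#_N(\A)$ with respect to the termsplit exact structure. Its stable category is the homotopy category $\K^\#_N(\A)$, see \cite[\S2]{IKM17}. Let $\mu^s_N(A)$ consist of $N$ copies of $A$ in positions $s-n,\dots,s$, joined by identities. The projectives of $\C^\#_N(\A)$ are the direct summands of termwise finite direct sums of such $N$-complexes.

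\begin{con}\label{con:periodic}
Let $M\geq2$. We call a non-decreasing map $\phi\colon\ZZ\to\ZZ$ \textbf{$(M,N)$-periodic} if $\phi(k+M)=\phi(k)+N$ for all $k$. It defines an exact functor
\[
\phi^*\colon\C^\#_N(\A)\to\C^\#_M(\A),\qquad(\phi^*X)^k:=X^{\phi(k)},
\]
where the differential of $\phi^*X$ is given by powers of $d_X$. We have $(\phi\psi)^*=\psi^*\phi^*$. If $\phi\leq\psi$, then powers of $d_X$ define a natural transformation $\phi^*\to\psi^*$. These transformations are compatible with composition of inequalities and of periodic maps.
\end{con}

\begin{lem}\label{lem:periodic}
The functor $\phi^*$ induces a triangle functor $\K^\#_N(\A)\to\K^\#_M(\A)$. If the image of $\phi$ is a single residue class modulo $N$, then each $\phi^*X$ is a termwise finite direct sum of objects $\mu^s_M(A)$.
\end{lem}

\begin{proof}
The preimage under $\phi$ of an interval of $N$ integers is an interval which meets each residue class modulo $M$ once. Hence, $\phi^*\mu^s_N(A)=\mu^t_M(A)$ for some $t$, and $\phi^*$ preserves projectives. In the second claim, the non-empty fibers of $\phi$ are intervals of $M$ integers. The differential of $\phi^*X$ is the identity within each fiber and $d_X^N=0$ between fibers.
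\end{proof}

\begin{dfn}\label{dfn:acyclic}
An $N$-complex $X$ over an exact category is \textbf{acyclic} if $\phi^*X$ is acyclic for every $(2,N)$-periodic map $\phi$.
\end{dfn}

For non-injective $\phi$, the condition is automatic by Lemma~\ref{lem:periodic}. The injective maps give the contractions of \cite[\S2.1]{FS24}, up to shift. So our definition agrees with the one given there, and with the usual one for $N=2$.

\begin{ntn}\label{ntn:pos}
We write each integer uniquely as
\[
\pos aj:=aN+j-n,\qquad a\in\ZZ,\quad0\leq j\leq n.
\]
The \textbf{embedding} $\iota^0\colon\mMor(\E)\to\C^b_N(\E)$ places $X_j$ in position $\pos0j$ for $1\leq j\leq n$, and zero elsewhere. The \textbf{hard truncation} $\tau^{\leq0}$ replaces the terms in positive positions by zero.
\end{ntn}

\begin{thm}[{\cite[\S\S2.2, 2.5]{FS24}, see also \cite[Thm.~4.12]{BM24}}]\label{thm:omega}
For any Frobenius category $\F$, the acyclic $N$-complexes over $\F$ with projective terms form a Frobenius category $\APC_N(\F)$. The formula
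\[
(\Omega^1P)_i:=\coker\bigl(P^{\pos00}\to P^{\pos0i}\bigr)
\]
defines an exact functor $\Omega^1\colon\APC_N(\F)\to\mMor(\F)$, which induces a triangle equivalence $\underline\Omega^1\colon\sAPC_N(\F)\to\sMor(\F)$. \qed
\end{thm}

\section{Frames}

In this section, we introduce frames and prove that they detect full faithfulness and equivalences (Subsection~\ref{ss:frames}). We then construct frames from chains of monics (Subsection~\ref{ss:monics}) and from $N$-complexes (Subsection~\ref{ss:contraction}).

\subsection{Framed categories}\label{ss:frames}

The following definition abstracts from Notation~\ref{ntn:mor}.

\begin{dfn}\label{dfn:frame}
Let $\T$ and $\cS$ be triangulated categories. A \textbf{frame} of $\T$ \textbf{over} $\cS$ consists of triangle functors $e_i\colon\T\to\cS$ and $u_i\colon\cS\to\T$ and adjunctions $u_i\dashv e_i$ with units $\eta_i$ for $1\leq i\leq n$, and of natural transformations $\alpha_i\colon e_i\to e_{i+1}$ for $1\leq i<n$, such that:
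\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Each $\eta_i$ is invertible, $e_ju_i=0$ for $j<i$, and $\alpha_ju_i$ is invertible for $j\geq i$.
\item\label{F2} If $e_iX=0$ for all $i$, then $X=0$.
\end{enumerate}
For a triangulated subcategory $\U$ of $\cS$, we consider the triangulated subcategory
\[
\T[\U]:=\{X\in\T\mid e_iX\in\U\text{ for all }i\}.
\]
\end{dfn}

Applying \ref{F2} to a cone shows that a morphism $g$ is invertible if all $e_ig$ are so.

\begin{lem}\label{lem:frame}
Let $\T$ be framed over $\cS$, and let $\U$ be a triangulated subcategory of $\cS$.
\begin{enumerate}
\item\label{l:gen} We have $\T[\U]=\tri(u_1\U\cup\dots\cup u_n\U)$.
\item\label{l:class} If classes of objects $\X\subseteq\T$ and $\Y\subseteq\cS$ satisfy $e_i\X\subseteq\Y$ and $u_i\Y\subseteq\X$ for all $i$, then $\tri(\X)=\T[\tri(\Y)]$.
\item\label{l:quot} The frame induces frames of $\T[\U]$ over $\U$ and of $\T/\T[\U]$ over $\cS/\U$.
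\end{enumerate}
\end{lem}

\begin{proof}
(a) By \ref{F1}, $u_i\U\subseteq\T[\U]$. Conversely, let $X\in\T[\U]$ with $e_jX=0$ for $j<i$. We show by descending induction on $i=n+1,\dots,1$ that $X$ lies in the hull. For $i=n+1$, this is \ref{F2}. For $i\leq n$, let $X'\in\T[\U]$ be the cone of the counit $u_ie_iX\to X$. Since $\eta_i$ is invertible, $e_i$ sends the counit to an isomorphism. Together with $e_ju_i=0$ for $j<i$, this gives $e_jX'=0$ for $j\leq i$. So $X'$ lies in the hull by induction, and then so does $X$.

(b) The inclusion $\subseteq$ holds since the $e_i$ are triangle functors. By (a), $\T[\tri(\Y)]$ is the triangulated hull of the classes $u_i\Y\subseteq\X$.

(c) All data restrict and descend, see Remark~\ref{rmk:verdier}. Only \ref{F2} for the quotient needs proof. Let $\overline\U$ be the kernel of $\cS\to\cS/\U$, and let $X\in\T[\overline\U]$. By (a), $X$ lies in the triangulated hull of the classes $u_i\overline\U$. These consist of direct summands of objects of $\T[\U]$. Hence, $X$ vanishes in $\T/\T[\U]$.
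\end{proof}

\begin{rmk}\label{rmk:sod}
By \ref{F1}, each $u_i$ is fully faithful, and $\Hom(u_iA,u_jB)=0$ for $i<j$. By Lemma~\ref{lem:frame}\ref{l:gen}, the images of the $u_i$ generate $\T$. So they form a semiorthogonal decomposition of $\T$ into $n$ copies of $\cS$.
\end{rmk}

\begin{dfn}
Let $\T$ and $\T'$ be framed over $\cS$ and $\cS'$. A triangle functor $F\colon\T\to\T'$ is \textbf{framed over} a triangle functor $f\colon\cS\to\cS'$ if there are natural isomorphisms $\theta_i\colon fe_i\to e'_iF$ with $\alpha'_iF\circ\theta_i=\theta_{i+1}\circ f\alpha_i$.
\end{dfn}

Compositions of framed functors are framed. If $f(\U)\subseteq\U'$, then $F$ induces framed functors $\T[\U]\to\T'[\U']$ and $\T/\T[\U]\to\T'/\T'[\U']$.

\begin{prp}\label{prp:compare}
Let $F$ be framed over $f$. Then $F$ is fully faithful if and only if $f$ is so, and in this case $\im F=\T'[\im f]$. In particular, $F$ is an equivalence if and only if $f$ is one.
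\end{prp}

\begin{proof}
Let $A\in\cS$. By adjunction, there is a unique morphism $\beta\colon u'_ifA\to Fu_iA$, natural in $A$, with
\begin{equation}\label{eqn:mate}
e'_i\beta\circ\eta'_i=\theta_i\circ f\eta_i.
\end{equation}
We claim that $\beta$ is invertible. For $j<i$, the source and the target of $e'_j\beta$ vanish. By \eqref{eqn:mate}, $e'_i\beta$ is invertible. For $j\geq i$, the transformation $\alpha'_j$ is invertible at $u'_ifA$ by \ref{F1}. It is invertible at $Fu_iA$ as well, where it is isomorphic to $f\alpha_ju_i$. By naturality of $\alpha'_j$ and induction on $j$, all $e'_j\beta$ are invertible. Thus, $u'_if\cong Fu_i$. Since $u_1$ and $u'_1$ are fully faithful, $f$ is fully faithful if $F$ is.

Suppose that $f$ is fully faithful, and let $Y\in\T$. Using $\beta$, the adjunction and $\theta_i$, we identify
\[
\Hom(Fu_iA,FY)\cong\Hom(u'_ifA,FY)\cong\Hom(fA,e'_iFY)\cong\Hom(fA,fe_iY).
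\]
By \eqref{eqn:mate} and naturality of $\theta_i$, this sends $Fg$ to $f(e_ig\circ\eta_i)$ for any $g\colon u_iA\to Y$. Hence, $F$ is bijective on $\Hom(u_iA,Y)$. The objects $X$ such that $F$ is bijective on $\Hom(X,Y)$ for all $Y$ form a triangulated subcategory. It equals $\T$ by Lemma~\ref{lem:frame}\ref{l:gen}, and $F$ is fully faithful.

The image of $F$ is now the triangulated hull of the objects $Fu_iA\cong u'_ifA$. This is $\T'[\im f]$, again by Lemma~\ref{lem:frame}\ref{l:gen}. Since $e'_1u'_1\cong\id$, it equals $\T'$ if and only if $\im f=\cS'$.
\end{proof}

\subsection{Frames from monics}\label{ss:monics}

In this subsection, we verify the axioms for the data from Notation~\ref{ntn:mor}.

\begin{prp}\label{prp:monics}\
\begin{enumerate}
\item For a Frobenius category $\F$, the category $\sMor(\F)$ is framed over $\underline\F$.
\item For an exact category $\E$, both $\D^\#(\mMor(\E))$ and $\D^\#(\Mor(\E))$ are framed over $\D^\#(\E)$.
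\end{enumerate}
\end{prp}

\begin{proof}
The functors $e_i$ and $u_i$ are exact, and in (a) they preserve projectives by Theorem~\ref{thm:mor}. So they induce adjoint triangle functors, and \ref{F1} is clear. In (a), condition \ref{F2} holds since chains with injective terms are injective.

For (b), let $X$ be a complex over $\mMor(\E)$ such that all $e_jX$ vanish in $\D^\#(\E)$. Suppose that $e_jX$ is the zero complex for $j<i$. We use descending induction on $i$, the case $i=n+1$ being trivial. There is a termwise short exact sequence $u_ie_iX\rightarrowtail X\twoheadrightarrow X'$ of complexes over $\mMor(\E)$, where $e_jX'=e_jX/e_iX$ for $j\geq i$, see \cite[Lem.~3.5]{Buh10}. Its first term vanishes in the derived category, so $X\cong X'$ by Proposition~\ref{prp:facts}\ref{f:ses}. Since $e_jX'$ is the zero complex for $j\leq i$, induction gives $X'\cong0$.

A complex $X$ over $\Mor(\E)$ has a finite filtration whose $i$th quotient is $e_iX$, concentrated in place $i$. Extension by zero is an exact functor $\E\to\Mor(\E)$. So these quotients, and hence $X$, vanish in the derived category if all $e_iX$ do.
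\end{proof}

\subsection{Contraction and expansion}\label{ss:contraction}

In this subsection, we frame $\K^\#_N(\A)$ for any additive category $\A$, and compare it with chains of ordinary complexes.

\begin{con}\label{con:eu}
Define $(2,N)$-periodic maps $\epsilon_0\leq\dots\leq\epsilon_n$ and $(N,2)$-periodic maps $\upsilon_1,\dots,\upsilon_n$ by
\[
\epsilon_i(2a-1):=\pos a0,\quad\epsilon_i(2a):=\pos ai,\qquad
\upsilon_i\pos aj:=\begin{cases}2a-1,&j<i,\\2a,&j\geq i.\end{cases}
\]
We call $e_i:=\epsilon_i^*$ a \textbf{contraction} and $u_i:=\upsilon_i^*$ an \textbf{expansion}. Let $\alpha_i\colon e_i\to e_{i+1}$ be induced by $\epsilon_i\leq\epsilon_{i+1}$. For $X\in\mMor(\E)$, the complex $e_i\iota^0X$ is $X_i$ in position zero, and $\alpha_i$ is the given monic.
\end{con}

\begin{prp}\label{prp:KN}
The data $e_i$, $u_i$, $\alpha_i$ with $i\geq1$ form a frame of $\K^\#_N(\A)$ over $\K^\#(\A)$.
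\end{prp}

\begin{proof}
For $j\geq i$, we have $\upsilon_i\epsilon_j=\id$, and hence $e_ju_i=\id$ and $\alpha_ju_i=\id$. For $j<i$, the map $\upsilon_i\epsilon_j$ takes only odd values, and $e_ju_i=0$ on $\K^\#(\A)$ by Lemma~\ref{lem:periodic}. The inequality $\epsilon_i\upsilon_i\leq\id$ gives a transformation $u_ie_i\to\id$. It is the counit of an adjunction whose unit is the identity, since it becomes the identity when composed with $e_i$ or $u_i$. This proves \ref{F1}.

For \ref{F2}, consider the $(N,N)$-periodic maps $\rho_i\pos aj:=\pos a{\min\{i,j\}}$ for $0\leq i\leq n$. For $i\geq1$ and $X\in\C^\#_N(\A)$, inequalities of periodic maps yield a commutative square
\[
\begin{tikzcd}
u_ie_{i-1}X\ar[r]\ar[d]&u_ie_iX\ar[d]\\
\rho_{i-1}^*X\ar[r]&\rho_i^*X.
\end{tikzcd}
\]
In position $\pos aj$ with $j<i$, the upper terms are both $X^{\pos a0}$, the lower terms are both $X^{\pos aj}$, and the horizontal arrows are identities. For $j\geq i$, the left terms are both $X^{\pos a{i-1}}$, the right terms are both $X^{\pos ai}$, and the vertical arrows are identities. So the square gives a termsplit short exact sequence
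\begin{equation}\label{eqn:MV}
u_ie_{i-1}X\rightarrowtail\rho_{i-1}^*X\oplus u_ie_iX\twoheadrightarrow\rho_i^*X.
\end{equation}
By Lemma~\ref{lem:periodic}, $e_0X$ and $\rho_0^*X$ vanish in the homotopy category. If $e_1X,\dots,e_nX$ vanish too, then \eqref{eqn:MV} shows inductively that all $\rho_i^*X$ vanish. In particular, $X=\rho_n^*X$ does.
\end{proof}

\begin{con}\label{con:Gamma}
For $Y\in\C^\#(\A)$, let $I(Y)$ be the cone of $\id_Y$. This is an exact functor with contractible values, and there is a natural admissible monic $Y\rightarrowtail I(Y)$. For $X\in\C^\#_N(\A)$, set
\[
(\Gamma X)_i:=e_iX\oplus\bigoplus_{1\leq j<i}I(e_jX).
\]
Define $(\Gamma X)_i\to(\Gamma X)_{i+1}$ as the direct sum of an identity and the morphism $e_iX\to e_{i+1}X\oplus I(e_iX)$ given by $\alpha_i$ and the natural monic. It is an admissible monic by \cite[Prop.~2.12]{Buh10}. We obtain an exact functor $\Gamma\colon\C^\#_N(\A)\to\mMor(\C^\#(\A))$. It preserves projectives by Lemma~\ref{lem:periodic} and Theorem~\ref{thm:mor}. The projections $\pi_i\colon(\Gamma X)_i\to e_iX$ are natural homotopy equivalences and commute with the $\alpha_i$. Hence, the triangle functor
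\[
\Gamma\colon\K^\#_N(\A)\to\sMor(\C^\#(\A))
\]
is framed over the identity of $\K^\#(\A)$.
\end{con}

By Proposition~\ref{prp:compare}, this functor is an equivalence. This recovers the main result of \cite{IKM16}.

\section{$N$-singularity categories}

In this section, we pass to Verdier quotients of the frame from Proposition~\ref{prp:KN} and prove the four main theorems. Throughout, $\E$ is an arbitrary exact category and $\cP$ a subcategory.

\subsection{$N$-derived categories}\label{ss:derived}

In this subsection, we frame the $N$-derived and the $N$-singularity category and deduce Theorem~\ref{C}.

\begin{dfn}
The \textbf{$N$-derived category} $\D^\#_N(\E)$ is the quotient of $\K^\#_N(\E)$ by the triangulated hull of the acyclic objects of $\C^\#_N(\E)$. The \textbf{$N$-singularity category relative to $\cP$} is
\[
\sD^b_N(\E,\cP):=\D^b_N(\E)/\tri(\C^b_N(\cP)),
\]
and we set $\sD^b_N(\E):=\sD^b_N(\E,\Prj(\E))$.
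\end{dfn}

For idempotent complete $\E$, the categories $\D^\#_N(\E)$ and $\sD^b_N(\E)$ are those of \cite{FS24}. For $N=2$, note that $\tri(\C^b(\cP))=\tri(\cP)$.

\begin{prp}\label{prp:DN}
Contraction and expansion frame $\D^\#_N(\E)$ over $\D^\#(\E)$, and $\sD^b_N(\E,\cP)$ over $\sD^b(\E,\cP)$. Moreover, $\tri(\C^b_N(\cP))=\D^b_N(\E)[\tri(\cP)]$.
\end{prp}

\begin{proof}
Contractions preserve acyclicity by definition. So do expansions, since $\phi^*u_iY=(\upsilon_i\phi)^*Y$ for any $(2,N)$-periodic $\phi$, and $\upsilon_i\phi$ is $(2,2)$-periodic. Parts \ref{l:class} and \ref{l:quot} of Lemma~\ref{lem:frame} give the first frame. Both kinds of functors also preserve bounded complexes over $\cP$. The same lemma then gives the equality and the second frame.
\end{proof}

\begin{cor}\label{cor:functor}\
\begin{enumerate}
\item\label{c:bounded} The canonical functor $\D^b_N(\E)\to\D^-_N(\E)$ is fully faithful.
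\item Let $G\colon\E'\to\E$ be an exact functor with $G(\cP')\subseteq\cP$. If the induced functor $\sD^b_N(\E',\cP')\to\sD^b_N(\E,\cP)$ is fully faithful, resp.~an equivalence, for one $N$, then it is so for all $N$.
\end{enumerate}
\end{cor}

\begin{proof}
Both functors are framed over their versions for $N=2$. Apply Proposition~\ref{prp:compare}, and for (a) also Proposition~\ref{prp:facts}\ref{f:ext}.
\end{proof}

The next theorem contains Theorem~\ref{C}, since $\Prj(\E)^{\mathrm{sm}}=\Prj(\mMor(\E))$.

\begin{thm}\label{thm:derived}
There are triangle equivalences
\[
\D^\#_N(\E)\xrightarrow{\ \Gamma\ }\D^\#(\mMor(\E))\longrightarrow\D^\#(\Mor(\E)),
\]
framed over the identity of $\D^\#(\E)$, with $\Gamma\iota^0X\cong X$ naturally in $X\in\mMor(\E)$. The first one induces a triangle equivalence $\sD^b_N(\E,\cP)\simeq\sD^b(\mMor(\E),\cP^{\mathrm{sm}})$.
\end{thm}

\begin{proof}
A chain of admissible monics in $\C^\#(\E)$ is a complex of chains of split admissible monics. This defines a functor $J\colon\mMor(\C^\#(\E))\to\C^\#(\mMor(\E))$. In each position, a short exact sequence in its source is a short exact sequence of chains for the split exact structure on $\E$. For this structure, all chains are projective by Theorem~\ref{thm:mor}, so the sequence splits. Thus, $J$ is exact for the termsplit structure on its target. It sends $u_iY$ to a contractible complex if $Y$ is contractible, and hence preserves projectives. It also commutes with the $e_i$ and $\alpha_i$.

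Composing with Construction~\ref{con:Gamma} gives a triangle functor $\K^\#_N(\E)\to\D^\#(\mMor(\E))$, framed over the quotient functor $\K^\#(\E)\to\D^\#(\E)$. By \ref{F2}, it annihilates acyclic $N$-complexes. The induced functor $\Gamma$ on $\D^\#_N(\E)$ is framed over the identity. So is the functor induced by $\mMor(\E)\subseteq\Mor(\E)$. Both are equivalences by Proposition~\ref{prp:compare}.

For $X\in\mMor(\E)$, the projections $\pi_i$ form a natural morphism $\pi\colon J\Gamma\iota^0X\to X$ of complexes over $\mMor(\E)$. All $e_i\pi$ are invertible in $\D^\#(\E)$, and hence $\pi$ is invertible in $\D^\#(\mMor(\E))$. Finally, $\Gamma$ identifies $\D^b_N(\E)[\tri(\cP)]$ with $\D^b(\mMor(\E))[\tri(\cP)]$. These categories equal $\tri(\C^b_N(\cP))$ and $\tri(\cP^{\mathrm{sm}})$, by Proposition~\ref{prp:DN} and Lemma~\ref{lem:frame}\ref{l:gen}.
\end{proof}

\subsection{Stabilized embeddings}\label{ss:embedding}

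The functor $\iota^0$ sends projectives to $\C^b_N(\Prj(\E))$ and so induces a functor $\underline\iota^0\colon\sMor(\E)\to\sD^b_N(\E)$. In this subsection, we decide when it is fully faithful or an equivalence. The proof of the following lemma adapts arguments of Orlov \cite[Prop.~1.11]{Orl09} and Chen \cite{Che11}.

\begin{lem}\label{lem:orlov}
Suppose that $\Prj(\E)\subseteq\Inj(\E)$, and let $X,Y\in\E$. Then the map
\[
\Ext^k_\E(X,Y)\to\Hom_{\sD^b(\E)}(X,\Sigma^kY)
\]
is surjective for $k\geq0$. For $k=0$, its kernel consists of the morphisms factoring through a projective.
\end{lem}

\begin{proof}
We use Proposition~\ref{prp:facts}\ref{f:proj} throughout. It shows in particular that each object of $\tri(\Prj(\E))$ is isomorphic to a bounded complex of projectives. So a morphism in the target is a fraction $s^{-1}g$, where $g\colon X\to W$ and there is a distinguished triangle
\[
\Sigma^kY\xrightarrow{s}W\xrightarrow{c}C\xrightarrow{\delta}\Sigma^{k+1}Y
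\]
in $\D^b(\E)$ with $C\in\C^b(\Prj(\E))$. As the terms of $C$ are injective, $cg$ is a chain map. So it factors as $cg=ba$, where $b\colon C'\to C$ is the subcomplex of terms in non-negative positions. Since $\Sigma^{k+1}Y$ sits in a negative position, $\delta b=0$, and $b=cb'$ for some $b'$. Then $c(g-b'a)=0$, and $g-b'a=sh$ for some $h\in\Ext^k_\E(X,Y)$. In $\sD^b(\E)$, we have $b'a=0$ and hence $s^{-1}g=h$.

A morphism $X\to Y$ which vanishes in $\sD^b(\E)$ factors in $\D^b(\E)$ through some $C\in\C^b(\Prj(\E))$. Both factors are chain maps, so it factors through $C^0$ in $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Theorem~\ref{thm:derived}, $\underline\iota^0$ is identified with the canonical functor $\underline{\E'}\to\sD^b(\E')$ for $\E':=\mMor(\E)$. By Theorem~\ref{thm:mor}, projectives are injective in $\E'$ if and only if they are so in $\E$, and $\E'$ is Frobenius if $\E$ is. If $\E'$ is Frobenius and $X\in\E$, then $u_1X$ admits an admissible monic to, and an admissible epic from, a projective-injective. Applying $e_1$ shows the same for $X$, so $\E$ is Frobenius. We may therefore assume that $N=2$.

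If $\Prj(\E)\subseteq\Inj(\E)$, then $\underline\iota^0$ is fully faithful by Lemma~\ref{lem:orlov}. Conversely, suppose that $\underline\iota^0$ is fully faithful. Consider a short exact sequence $P\rightarrowtail Y\twoheadrightarrow X$ with $P$ projective, and denote its epic by $p$. Then $p$ is invertible in $\sD^b(\E)$ and hence in $\underline\E$. So there is a morphism $q$ such that $\id_X-pq$ factors through a projective, and hence through $p$. Thus, $p$ splits, and $P$ is injective.

If $\E$ is Frobenius, then $\underline\iota^0$ is an equivalence by Proposition~\ref{prp:facts}\ref{f:frob}. Conversely, suppose that it is an equivalence. Then projectives are injective by the above. Let $X,Y\in\E$ with $X\cong\Sigma Y$ in $\sD^b(\E)$. By Lemma~\ref{lem:orlov} and Proposition~\ref{prp:facts}\ref{f:ext}, this isomorphism comes from a short exact sequence $Y\rightarrowtail E\twoheadrightarrow X$. Then $E$ vanishes in $\sD^b(\E)$, hence in $\underline\E$, and is therefore projective-injective. By essential surjectivity, either one of $X$ and $Y$ can be prescribed. So $\E$ is Frobenius.
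\end{proof}

\subsection{Buchweitz's Theorem}\label{ss:buchweitz}

In this subsection, we set up the diagram of Theorem~\ref{A}, treat the case $N=2$, and transfer the result to all $N$.

\begin{asn}\label{asn}
The Frobenius category $\F$ is an exact subcategory of $\E$, and $\Prj(\F)\subseteq\cP$.
\end{asn}

\begin{prp}\label{prp:diagram}
Under Assumption~\ref{asn}, $\iota^0$ induces a triangle functor $\underline\iota^0\colon\sMor(\F)\to\sD^b_N(\E,\cP)$. It is framed over its version $f\colon\underline\F\to\sD^b(\E,\cP)$ for $N=2$. The hard truncation induces a triangle functor $\underline\tau^{\leq0}\cong\underline\iota^0\underline\Omega^1$ on $\sAPC_N(\F)$.
\end{prp}

\begin{proof}
Under the equivalence of Theorem~\ref{thm:derived}, $\underline\iota^0$ becomes the composition
\[
\sMor(\F)\to\sD^b(\mMor(\F))\to\sD^b(\mMor(\E),\cP^{\mathrm{sm}}).
\]
This is a triangle functor by Theorem~\ref{thm:mor} and Proposition~\ref{prp:facts}\ref{f:frob}. It is framed over $f$ by the last sentence of Construction~\ref{con:eu}.

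For $P\in\APC_N(\F)$, the projections onto the cokernels form a natural morphism $\tau^{\leq0}P\to\iota^0\Omega^1P$. The contraction $e_i$ turns it into the augmentation $\tau^{\leq0}e_iP\to\coker(d^{-1}_{e_iP})$. This is invertible in $\D^-(\E)$ since $e_iP$ is acyclic. Hence, $\tau^{\leq0}\cong\iota^0\Omega^1$ as functors to $\D^-_N(\E)$. By Corollary~\ref{cor:functor}\ref{c:bounded}, we may regard both as functors to $\D^b_N(\E)$. The last claim now follows from Theorem~\ref{thm:omega}.
\end{proof}

\begin{lem}\label{lem:ff}
Under Assumption~\ref{asn}, suppose that $\cP=\Prj(\F)$ and $\Ext^k_\E(\cP,\cP)=0$ for all $k>0$. Then $f$ is fully faithful.
\end{lem}

\begin{proof}
Let $P\in\cP$ and $Y\in\F$, and pick a short exact sequence $Y\rightarrowtail I\twoheadrightarrow Y'$ in $\F$ with $I\in\cP$. Since $\Hom(P,I)\to\Hom(P,Y')$ is surjective and $\Ext^1_\E(P,I)=0$, we have $\Ext^1_\E(P,Y)=0$. For $k\geq1$, the group $\Ext^{k+1}_\E(P,Y)$ is a quotient of $\Ext^k_\E(P,Y')$. By induction, $\Ext^k_\E(\cP,\F)=0$ for all $k>0$.

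Next, we show that $\Ext^k_\F(X,Y)\to\Ext^k_\E(X,Y)$ is bijective for all $X,Y\in\F$. For $k\leq0$, this is Proposition~\ref{prp:facts}\ref{f:ext}. For $k>0$, pick $X'\rightarrowtail P\twoheadrightarrow X$ in $\F$ with $P\in\cP$. Over both $\F$ and $\E$, the group $\Ext^k(X,Y)$ is the cokernel of $\Ext^{k-1}(P,Y)\to\Ext^{k-1}(X',Y)$, and induction applies.

Since $\F$ generates $\D^b(\F)$, the functor $\D^b(\F)\to\D^b(\E)$ is fully faithful. It remains so modulo $\tri(\cP)$ by Remark~\ref{rmk:verdier}. Proposition~\ref{prp:facts}\ref{f:frob} finishes the proof.
\end{proof}

\begin{dfn}\label{dfn:syz}
Suppose that $\cP=\Prj(\F)\subseteq\Prj(\E)$. An object $X\in\E$ \textbf{has a syzygy in $\F$} if, for some $g\geq0$, there is an acyclic complex
\begin{equation}\label{eqn:syz}
0\to Y\to P^{1-g}\to\dots\to P^0\to X\to0
\end{equation}
over $\E^\natural$ with $Y\in\F$ and all $P^k\in\cP^\natural$.
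\end{dfn}

If $\E$ is idempotent complete and $\cP=\Prj(\E)$, then this is the condition of \cite{FS24}, as one sees by splicing \eqref{eqn:syz} with a projective resolution of $Y$ in $\F$.

\begin{lem}\label{lem:dense}
Under Assumption~\ref{asn}, suppose that $\cP=\Prj(\F)\subseteq\Prj(\E)$. Then an object $X\in\E$ lies in the image of $f$ if and only if it has a syzygy in $\F$.
\end{lem}

\begin{proof}
A complex \eqref{eqn:syz} yields a morphism $X\to\Sigma^gY$ in $\D^b(\E^\natural)$ whose cone is a bounded complex over $\cP^\natural$. This cone is a direct summand of a bounded complex over $\cP$. By Proposition~\ref{prp:facts}\ref{f:idem}, the morphism lies in $\D^b(\E)$, and the identity of its cone factors through $\tri(\cP)$ there. So $X\cong\Sigma^gY$ in $\sD^b(\E,\cP)$, and $X$ lies in the image of the triangle functor $f$.

Conversely, let $X\cong Y$ in $\sD^b(\E,\cP)$ with $Y\in\F$. Then there are morphisms $Y\leftarrow Z\to X$ in $\D^b(\E)$ whose cones are direct summands of objects of $\tri(\cP)$. We pass to $\D^-(\E^\natural)$. It contains $\K^-(\cP^\natural)$ as a full subcategory by Proposition~\ref{prp:facts}\ref{f:proj}. The category $\K^b(\cP^\natural)$ is idempotent complete by Proposition~\ref{prp:facts}\ref{f:idem}, applied to the split exact structure. So both cones are isomorphic to bounded complexes $C$ and $C'$ over $\cP^\natural$.

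Let $Q$ be a projective resolution of $Y$ in $\F$. Then $Z$ is isomorphic to the cocone $Q'$ of a chain map $Q\to C$, and $X$ is isomorphic to the cone $P$ of a chain map $\Sigma^{-1}C'\to Q'$. The complex $P\in\C^-(\cP^\natural)$ agrees with $Q$ in all sufficiently small positions.

Suppose that the last non-zero term of $P$ is $P^m$ with $m>0$. The group of homotopy classes $P^m\to\Sigma^mP$ is $\Hom(P^m,\Sigma^mX)=0$. So the differential $P^{m-1}\to P^m$ is a split epic, and we can remove a contractible direct summand from $P$ to lower $m$. We may thus assume that $P^k=0$ for $k>0$. The isomorphism $P\to X$ is a chain map. Its cone
\[
\dots\to P^{-1}\to P^0\to X\to0
\]
is acyclic over $\E^\natural$ by Proposition~\ref{prp:facts}\ref{f:idem}. For large $g$, the cokernel of $P^{-g-1}\to P^{-g}$ is that of $Q^{-g-1}\to Q^{-g}$ and hence an object of $\F$. This gives a complex \eqref{eqn:syz}.
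\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The diagram is provided by Theorem~\ref{thm:omega} and Proposition~\ref{prp:diagram}. By Proposition~\ref{prp:compare}, $\underline\iota^0$ is fully faithful, resp.~an equivalence, if and only if $f$ is so. This proves (a).

In (b), $f$ is fully faithful by Lemma~\ref{lem:ff}, and hence so is $\underline\iota^0$. By Proposition~\ref{prp:compare} and Lemma~\ref{lem:frame}\ref{l:gen}, its image is the triangulated hull of the classes $u_i\F$. In $\D^b_N(\E)$, these classes generate $\tri(\C^b_N(\F))$ by Proposition~\ref{prp:DN}. So the quotient by the image is $\sD^b_N(\E,\F)$. It is framed over $\sD^b(\E,\F)$, and Remark~\ref{rmk:sod} applies.

In (c), the hypothesis of (b) holds by Proposition~\ref{prp:facts}\ref{f:proj}. So the image of $f$ is a triangulated subcategory. As $\E$ generates $\sD^b(\E,\cP)$, the functor $f$ is an equivalence if and only if its image contains $\E$. Now apply Lemma~\ref{lem:dense}.
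\end{proof}

\begin{exa}\label{exa:completion}
The idempotent completion cannot be omitted from Definition~\ref{dfn:syz}. Let $\Lambda$ be the path algebra of $1\to2\to3$ over a field, modulo the path of length two. Let $S$ be its simple injective module. Then $\Ext^1_\Lambda(S,\Lambda)=0$, and the first syzygy $S'$ of $S$ is simple and neither projective nor injective.

Let $\E$ consist of the finite modules which are projective or have $S$ as a direct summand. It is extension-closed, since $S$ is injective and $\Ext^1_\Lambda(S,\Lambda)=0$. Moreover, $\E^\natural=\fmod\Lambda$, which has global dimension two. So the equivalent conditions of Theorem~\ref{A}(c) hold for $\F=\cP=\Prj(\E)$. However, any epic from a projective onto $S$ has kernel $S'\oplus P\notin\E$ with $P$ projective. Thus, $\E$ does not even have enough projectives.
\end{exa}

\subsection{Frobenius models}\label{ss:model}

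In this subsection, we construct the category $\G$ of Theorem~\ref{B}. The case $N=2$ is a standard application of Neeman's theorem. Frames show that the same $\G$ serves for every $N$.

\begin{con}\label{con:G}
Let $\A$ be the category of projective objects among the additive functors from $\E^{\mathrm{op}}$ to Abelian groups. The Yoneda embedding identifies $\K^b(\E)$ with a subcategory of $\K(\A)$. Its objects are compact, since $\Hom_{\K(\A)}(E,X)=H^0(X(E))$ for $E\in\E$. So the smallest triangulated subcategory $\cL$ of $\K(\A)$ which contains $\E$ and is closed under coproducts is compactly generated.

Let $\U\subseteq\K^b(\E)$ be the preimage of $\tri(\cP)\subseteq\D^b(\E)$, and define $\cL_0$ as in Theorem~\ref{thm:neeman}. By that theorem and Remark~\ref{rmk:verdier}, the functor
\[
y\colon\sD^b(\E,\cP)=\K^b(\E)/\U\longrightarrow\cL^c/\U\longrightarrow\cL/\cL_0
\]
is fully faithful. Let $\G\subseteq\C(\A)$ consist of the complexes in $\cL_0^\perp$ whose class in $\cL/\cL_0$ lies in $\im y$.

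These complexes form a triangulated subcategory of $\K(\A)$. So $\G$ contains all contractible complexes. If it contains two terms of a termsplit short exact sequence, then it contains the third. Hence, $\G$ is a Frobenius category whose projectives are the contractible complexes. By Theorem~\ref{thm:neeman}, the functor $z\colon\underline\G\to\cL/\cL_0$ is fully faithful with $\im z=\im y$.
\end{con}

\begin{proof}[Proof of Theorem~\ref{B}]
Construction~\ref{con:G} does not involve $N$. The first equivalence is Theorem~\ref{thm:omega}. For the second one, consider $\M:=\sMor(\C(\A))$, which is framed over $\K(\A)$ by Proposition~\ref{prp:monics}. By Lemma~\ref{lem:frame}\ref{l:quot}, the category
\[
\Q:=\M[\cL]/\M[\cL_0]
\]
is framed over $\cL/\cL_0$. The inclusion $\G\subseteq\C(\A)$ is exact and preserves projectives. It induces a triangle functor $Z\colon\sMor(\G)\to\Q$, which is framed over $z$.

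The composition of $\K^b_N(\E)\to\K_N(\A)$ with $\Gamma\colon\K_N(\A)\to\M$ is framed over the embedding $\K^b(\E)\to\K(\A)$. So it takes values in $\M[\cL]$ and sends $\K^b_N(\E)[\U]$ to $\M[\cL_0]$. By Proposition~\ref{prp:DN}, $\K^b_N(\E)[\U]$ is the preimage of $\tri(\C^b_N(\cP))\subseteq\D^b_N(\E)$. We obtain a triangle functor
\[
Y\colon\sD^b_N(\E,\cP)=\K^b_N(\E)/\K^b_N(\E)[\U]\longrightarrow\Q,
\]
which is framed over $y$. By Proposition~\ref{prp:compare}, both $Y$ and $Z$ are fully faithful, with the same image $\Q[\im y]=\Q[\im z]$. Thus, $Y^{-1}Z\colon\sMor(\G)\to\sD^b_N(\E,\cP)$ is a triangle equivalence.
\end{proof}

By construction, this equivalence is framed over $y^{-1}z$. So it carries the terms of a chain to the contractions of the corresponding $N$-complex. One might hope to induce it by an exact functor which preserves projectives. The final example rules this out, for any choice of Frobenius category.

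\begin{exa}\label{exa:nofunctor}
Let $\F$ be any Frobenius category.
\begin{enumerate}
\item Let $R_1=\ZZ[x]/(x^2)$, and let $G\colon\fmod R_1\to\F$ be exact with $G(R_1)$ projective. Multiplication by $2$ on $G(R_1)$ is an admissible monic with injective source. So it has a left inverse, and it is invertible because it is central. Hence, $G(R_1/2R_1)=0$, and $G$ also annihilates the quotient $R_1/(2,x)$. This module has infinite projective dimension and is therefore non-zero in $\sD^b(\fmod R_1)$.
\item Let $R_2=k[x,y]/(x,y)^2$ for a field $k$, and let $G\colon\F\to\fmod R_2$ be exact and preserve projectives. Then each $G(X)$ is an $m$th syzygy for every $m\geq1$. Minimal first syzygies over $R_2$ are $k$-vector spaces, and that of $k$ is $k^2$. So $G(X)$ is the direct sum of a free module and of $k^r$, where $2^{m-1}$ divides $r$ for all $m$. Hence, $G(X)$ is free, whereas $k\neq0$ in $\sD^b(\fmod R_2)$.
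\end{enumerate}
For $\E=\fmod(R_1\times R_2)$, it follows that no exact functor $\E\to\F$ or $\F\to\E$ which preserves projectives induces an equivalence of singularity categories. By Corollary~\ref{cor:functor}, the same holds for $N$-singularity categories.
\end{exa}

\end{document}
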